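\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An elementary proof of Wilde's theorem on orders of elements and zeros of
characters\footnote{2020 Mathematics Subject Classification 20C15, 20C20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\chi$ be an irreducible character of a finite group $G.$ A theorem of Brauer and Nesbitt
\cite[Theorem 8.17]{Isaacs} says that if $\chi$ does not vanish at $g,$ then every prime dividing the
order of $g$ also divides $\abs{G}/\chi(1).$ In 2006, Wilde \cite{Wilde} proposed that the same is true
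of prime powers:

\begin{conj}[Wilde]\label{conj}
If $\chi\in\Irr(G)$ does not vanish at $g\in G,$ then $\abs{G}/\chi(1)$ is a multiple of the order
of $g.$
\end{conj}

Wilde settled the solvable case. Malle, Navarro and Tiep \cite{MNT} have since reduced the conjecture to
a statement on nearly simple groups, which they verify in many cases but not all. For arbitrary groups,
the main theorem of \cite{Wilde} gives two weaker divisibilities, stated as Theorem \ref{main} below.
The only earlier proof we know is Wilde's. It applies Brauer's characterization of characters twice,
first to the indicator function of a $p$-section and then to pass to a $p$-elementary subgroup, where
the calculation takes place. For the Brauer--Nesbitt theorem itself, Leitz \cite{Leitz} has given a
proof that avoids both Brauer's characterization and modular representations.\\

The purpose of this note is to give a short proof of Wilde's theorem from the first facts of character
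theory, with no use of Brauer's characterization, induced characters or blocks. We sum
$\abs{\chi(h)}^2$ over the elements $h$ whose order is divisible by a given prime power. One explicit
permutation character bounds the $p$-part of this sum from above. Two ways of grouping its terms bound
the $p$-part from below, and these give the two parts of the theorem. The whole proof is in Section
\ref{Main}. In Section \ref{Aut}, which is not needed for it, we show that the method also recovers the
finer inequality that Wilde uses to study heights.

\section{The proof for arbitrary $G$}\label{Main}

We shall prove the following.

\begin{thm}\label{main}{\rm(\cite[Theorem 2.1]{Wilde})}
Let $\chi$ be an irreducible character of the finite group $G,$ and let $g\in G$ be an element of order
$n$ with $\chi(g)\neq 0.$ Write $n_0$ for the product of the distinct primes dividing $n.$ Then
$$\mathrm{(i)}\ \ nn_0\text{ divides }\Bigl(\frac{\abs{G}}{\chi(1)}\Bigr)^2,\qquad
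\mathrm{(ii)}\ \ n^3\text{ divides }\frac{\abs{G}^3}{\chi(1)^2}.$$
\end{thm}

Several ingredients of our argument are borrowed. Bounding a partial sum of $\abs{\chi}^2$ strictly
between $0$ and $\abs{G}$ is the idea of the proof of \cite[Theorem 8.17]{Isaacs}. Wilde uses it too,
and it was he who combined it with central characters and cyclotomic traces; Lemma \ref{trace} is a
variant of \cite[Lemma 2.4]{Wilde}. The congruence in the proof of Lemma \ref{upper} is a special case
of a theorem of Frobenius \cite{Frobenius}. We prove it directly, by means of the permutation character
in Lemma \ref{perm}. Other $G$-sets are used to obtain congruences of this kind in \cite{DSY}, and the
appeal to Euler's theorem is a device familiar from \cite[Chapter 10]{Serre}.

Write $o(h)$ for the order of $h,$ and put $m=\abs{G}/\chi(1).$ Divisibility and congruences are
understood in the ring of algebraic integers; for rational integers they have their usual meaning.
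Besides the orthogonality relations, we use three standard facts.

\begin{itemize}
\item[(a)] The number $m$ is an integer, and $\omega(h)=m\chi(h)/\abs{C_G(h)}$ is an algebraic integer
for all $h\in G$ \cite[Theorems 3.7 and 3.11]{Isaacs}.
\item[(b)] If $\zeta$ is a primitive $l^{th}$ root of unity, the ring of integers of
$\mathbb{Q}(\zeta)$ is $\Z[\zeta]$ \cite[Theorem 2.6]{Washington}.
\item[(c)] If also $h^l=1$ and $j$ is prime to $l,$ the automorphism $\zeta\mapsto\zeta^j$ of
$\mathbb{Q}(\zeta)$ takes $\abs{\chi(h)}^2=\chi(h)\chi(h^{-1})$ to $\abs{\chi(h^j)}^2,$ as one sees
from the eigenvalues of $h.$
\end{itemize}

Fix a prime $p$ dividing $n.$ Let $\nu$ be the $p$-adic valuation, let $q=p^k$ be the $p$-part of $n,$
and set
$$T=\set{h\in G: q\text{ divides }o(h)},\qquad S=\sum_{h\in T}\abs{\chi(h)}^2.$$

\begin{lem}\label{perm}
$G$ has a permutation character $\pi$ such that $\pi(h)=0$ for $h\in T,$ and $\pi(h)$ is a power of $p$
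(possibly $1$) for $h\notin T.$
\end{lem}

\begin{proof}
Let $R$ be the group ring $(\Z/q\Z)G,$ and let $\varepsilon:R\rightarrow\Z/q\Z$ be the sum of the
coefficients. Left multiplication by $G$ permutes the set
$$\Omega=\set{v\in R:\varepsilon(v)=q/p},$$
and we take $\pi$ to be the character of this action. An element of $R$ is fixed by $h$ exactly when
its coefficients are constant on each coset $\langle h\rangle y.$ Such elements form an additive
$p$-group $R^h,$ and $\varepsilon(R^h)$ is the subgroup of $\Z/q\Z$ generated by $o(h).$ If $h\in T,$
this subgroup is zero, so $h$ fixes no point of $\Omega.$ If $h\notin T,$ it is nonzero and therefore
contains $q/p.$ The fixed points of $h$ on $\Omega$ then form a coset of the $p$-group
$R^h\cap\ker\varepsilon.$
\end{proof}

\begin{lem}\label{upper}
$S$ is a positive integer and $\nu(S)<\nu(\abs{G}).$
\end{lem}

\begin{proof}
For $j$ prime to $\abs{G},$ the map $h\mapsto h^j$ permutes $T.$ So by (c), the algebraic integer $S$
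is rational. Since $g\in T$ and $1\notin T,$
$$0<S<\sum_{h\in G}\abs{\chi(h)}^2=\abs{G}.$$
Let $r$ be the $p^\prime$-part of $\abs{G},$ and consider the virtual character
$\psi=1_G-\pi^{\varphi(r)},$ where $\varphi$ is Euler's function. By Lemma \ref{perm} and Euler's
theorem, $\psi$ equals $1$ on $T$ and is divisible by $r$ elsewhere. Hence
$$S\equiv\sum_{h\in G}\psi(h)\abs{\chi(h)}^2=\abs{G}\,[\psi\chi,\chi]\equiv 0\pmod r.$$
Thus $r$ divides $S$ but $\abs{G}$ does not, and so $\nu(S)<\nu(\abs{G}).$
\end{proof}

For $h\in T,$ let $Z_h$ be the subgroup of order $q/p$ in $\langle h\rangle.$

\begin{lem}\label{trace}
Let $h\in T.$ Every element of the coset $hZ_h$ generates $\langle h\rangle.$ If $c$ is rational and
$c\chi(h)$ is an algebraic integer, then $q/p$ divides $\sum_{y\in hZ_h}\abs{c\chi(y)}^2.$
\end{lem}

\begin{proof}
Put $u=q/p$ and $o(h)=ut,$ so that $hZ_h=\set{h^{1+st}:0\leq s<u}.$ As $p$ divides $t,$ every prime
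divisor of $o(h)$ divides $t.$ The exponents $1+st$ are therefore prime to $o(h),$ which is the first
assertion. Now let $\zeta$ be a primitive $o(h)^{th}$ root of unity. By (b), we can write
$\abs{c\chi(h)}^2=\sum_ib_i\zeta^i$ with $b_i\in\Z.$ Then by (c),
$$\sum_{y\in hZ_h}\abs{c\chi(y)}^2=\sum_ib_i\zeta^i\sum_{s=0}^{u-1}(\zeta^{it})^s.$$
Since $(\zeta^{it})^u=1,$ each inner sum is $0$ or $u.$
\end{proof}

In particular $Z_y=Z_h$ for $y\in hZ_h,$ so the cosets $hZ_h$ partition $T.$

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper},
\begin{equation}\label{bound}
\nu(m^2S)\leq 2\nu(m)+\nu(\abs{G})-1.
\end{equation}
We compute $m^2S$ in two ways, noting that $q$ divides $\abs{C_G(h)}$ for every $h\in T.$

First, partition $T$ into conjugacy classes. By (a), the class of $h$ contributes
$$\abs{G:C_G(h)}\,\abs{m\chi(h)}^2=\abs{G}\,\abs{C_G(h)}\,\abs{\omega(h)}^2$$
to $m^2S,$ and this is a multiple of $q\abs{G}.$ So $\nu(m^2S)\geq k+\nu(\abs{G}),$ and (\ref{bound})
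gives
$$k+1\leq\nu(m^2).$$

Second, partition $T$ into the cosets $hZ_h.$ By (a), $(m/q)\chi(h)$ is an algebraic integer. The coset
$hZ_h$ contributes
$$q^2\sum_{y\in hZ_h}\abs{(m/q)\chi(y)}^2$$
to $m^2S,$ and by Lemma \ref{trace} this is a multiple of $q^3/p.$ So $\nu(m^2S)\geq 3k-1,$ and
(\ref{bound}) gives
$$3k\leq\nu(m^2\abs{G}).$$

Now $\nu(nn_0)=k+1,$ $\nu(n^3)=3k$ and $m^2\abs{G}=\abs{G}^3/\chi(1)^2.$ Since $p$ was any prime
divisor of $n,$ we have proved (i) and (ii).
\end{proof}

Part (i), which contains the Brauer--Nesbitt theorem, used neither Lemma \ref{trace} nor fact (b).

\section{An application to normalizers of cyclic subgroups}\label{Aut}

Wilde obtains Theorem \ref{main} from an inequality involving the automorphisms that $G$ induces on a
cyclic $p$-subgroup. The same inequality underlies his general bound on heights
\cite[Theorem 3.1(ii)]{Wilde}. To recover it, we shrink $T$ and use both groupings at once. We keep the
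notation of Section \ref{Main}, and write $h_p$ and $h_{p^\prime}$ for the $p$-part and the
$p^\prime$-part of $h.$

\begin{thm}\label{aut}{\rm(\cite[Theorem 2.6]{Wilde})}
Under the hypotheses of Theorem \ref{main}, let $p$ be a prime, let $x=g_p,$ and put
$a=\abs{N_G(\langle x\rangle):C_G(x)}.$ Then $2\nu(m)+\nu(a)\geq 2\nu(n).$
\end{thm}

\begin{proof}
We may assume that $p$ divides $n.$ Let $T^\prime$ consist of those $h\in T$ for which $h_p$ lies in a
conjugate of $\langle x\rangle$; equivalently, $\langle h_p\rangle$ is conjugate to $\langle x\rangle.$
Put $S^\prime=\sum_{h\in T^\prime}\abs{\chi(h)}^2.$

Let $\tau$ be the permutation character of $G$ on the vectors with coefficient sum $1$ in the
permutation module $\mathbb{F}_p[G/\langle x\rangle].$ A vector is fixed by $h$ exactly when it is
constant on the $\langle h\rangle$-orbits. As in Lemma \ref{perm}, it follows that $\tau(h)$ is a power
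of $p$ if some such orbit has length prime to $p,$ and is zero otherwise. The first case occurs exactly
when $h_p$ fixes a coset of $\langle x\rangle,$ that is, when $h_p$ lies in a conjugate of
$\langle x\rangle.$ So the virtual character $\psi\tau^{\varphi(r)}$ is congruent modulo $r$ to $1$ on
$T^\prime$ and to $0$ elsewhere. Also $T^\prime$ contains $g$ but not $1,$ and is permuted by
$h\mapsto h^j$ for $j$ prime to $\abs{G}.$ The proof of Lemma \ref{upper} therefore shows that
$S^\prime$ is a positive integer with $\nu(S^\prime)\leq\nu(\abs{G})-1.$

The cosets $hZ_h$ with $h\in T^\prime$ partition $T^\prime,$ and $G$ permutes them by conjugation. Let
$N$ be the stabilizer of $hZ_h,$ and let $C=C_G(h)\subseteq N.$ An element of $N$ conjugates $h$ to
$hz$ for some $z\in Z_h\subseteq\langle h_p\rangle,$ so it centralizes $h_{p^\prime}$ and normalizes
$\langle h_p\rangle.$ Hence $N/C$ embeds in $N_G(\langle h_p\rangle)/C_G(h_p),$ and $\abs{N:C}$ divides
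$a.$ Every element of $hZ_h$ has centralizer $C,$ so the conjugates of $hZ_h$ together contribute
$$a\abs{G:N}\sum_{y\in hZ_h}\abs{m\chi(y)}^2
=\abs{G}\,\abs{C}\,\frac{a}{\abs{N:C}}\sum_{y\in hZ_h}\abs{\omega(y)}^2$$
to $am^2S^\prime.$ By Lemma \ref{trace} with $c=m/\abs{C},$ this is a multiple of $\abs{G}q^2/p.$
Therefore
$$\nu(\abs{G})+2k-1\leq\nu(am^2S^\prime)\leq\nu(a)+2\nu(m)+\nu(\abs{G})-1,$$
and the theorem follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DSY} A. Dress, C. Siebeneicher and T. Yoshida, An application of Burnside rings in elementary
finite group theory, \emph{Adv. Math.} 91 (1992), 27--44.

\bibitem{Frobenius} G. Frobenius, \"Uber einen Fundamentalsatz der Gruppentheorie II,
\emph{Sitzungsber. Preuss. Akad. Wiss.} (1907), 428--437.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Leitz} M. Leitz, Elementary proof of Brauer's and Nesbitt's theorem on zeros of characters of
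finite groups, \emph{Proc. Amer. Math. Soc.} 128 (2000), 3149--3152.

\bibitem{MNT} G. Malle, G. Navarro and P. H. Tiep, Zeros of characters and orders of elements in finite
groups, arXiv:2605.04513 (2026).

\bibitem{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd edition,
Springer, 1997.

\bibitem{Wilde} T. Wilde, Orders of elements and zeros and heights of characters in a finite group,
arXiv:math/0604337 (2006).

\end{thebibliography}

\end{document}
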